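# THE DIMENSION OF AN INJECTIVE BANACH SPACE REVISITED

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§0 Introduction**

[We recall Rosenthal's problem on the density of injective Banach spaces, and explain how splitting exponentiation by cofinality replaces GCH.]

**§1 The main theorem and the chain condition**

[We state that the density of an injective space equals its cardinality and is the supremum of the sizes of its $\ell_1$-subspaces, and draw conclusions. We then relate $\ell_1$-subspaces to chain conditions modulo small sets.]

**§2 One cofinality at a time**

[A tree with many branches combines small copies of $\ell_1$ into a large one, provided that vectors can be glued along its branches. In cofinality $\aleph_0$ this can always be arranged.]

**§3 The descent**

[In an uncountable cofinality $\theta$, either we can glue or the chain condition drops to $\theta$. This proves the theorem.]

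## §0 Introduction

A Banach space $X$ is *injective* if every operator from a subspace of a Banach space $Y$ into $X$ extends to $Y$. Equivalently, $X$ is isomorphic to a complemented subspace of some $\ell_\infty(\Gamma)$. Operators are bounded and linear, and scalars are real.

How large can such a space be? Let $X$ be injective and infinite dimensional, and let $\alpha=\operatorname{dens}X$ be its density character, also called its dimension. Rosenthal [Ro1] asked:

(1) must $\alpha^{\aleph_0}=\alpha$?

A companion question is:

(2) must $X$ contain an isomorphic copy of $\ell_1(\alpha)$?

If extensions can be chosen to preserve the norm, then $X=C(K)$ for the Stone space $K$ of a complete Boolean algebra. Both answers are then positive, by Pierce [Pi] and by Balcar and Franěk [BF]. They are also positive for injective biduals, by Haydon [Hay]. A general injective space comes with no such algebra.

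Argyros [Ar1] answered (1) positively assuming GCH, under which (1) only says that $\operatorname{cf}\alpha>\aleph_0$. For work on (2) under hypotheses on the space or on cardinal arithmetic, see the survey [Ne]. We know of no earlier proof of (1) in ZFC. We give one here. We also prove (2) when $\alpha$ is a successor, and in all cases we embed $\ell_1(\gamma)$ for every $\gamma<\alpha$.

The difficulty is as follows. Suppose $X\subseteq C(L)$, where $L$ satisfies the $\kappa$-c.c., that is, $L$ has no $\kappa$ disjoint nonempty open sets. If $|X|>\chi$, the known method produces $\ell_1(\chi^+)$ in $X$ provided that

(3) $\chi^{<\kappa}=\chi$.

Without GCH, (3) can fail on long intervals of cardinals.

Our descent loosely echoes Shelah's revised GCH [Sh2]. There a power is split into revised powers $\chi^{[\theta]}$, one for each regular $\theta$, and these are studied separately at a least counterexample. The typical obstruction at $\theta$ is a tree with at most $\chi$ nodes and more than $\chi$ branches of length $\theta$. The theorem of [Sh2] excludes such trees for most $\theta$. We need every $\theta<\kappa$, so we use a classical splitting by cofinality (2.2), and let the space remove the exceptional cofinalities:

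(A) if $X$ has $\theta$ large, almost disjoint parts, then the branches of the tree yield $\ell_1(\chi^+)$;

(B) if it does not, then up to a small kernel $X$ lives on a $\theta$-c.c. space, and $\theta$ replaces $\kappa$ in (3).

Since (B) lowers a cardinal, it cannot recur forever.

**0.1 Theorem (ZFC).** *Let $X$ be an infinite dimensional injective Banach space of density $\alpha$. Then:*

*(a) $\alpha^{\aleph_0}=\alpha$;*

*(b) $\ell_1(\gamma^+)$ embeds in $X$ for every $\gamma<\alpha$.*

*Proof.* By 1.1. $\square$

**0.2 Facts.** We use the following classical results.

(F1) (Rosenthal's lemma [Ro2].) Let $\nu$ be an infinite cardinal and $\varepsilon>0$. Let $m_i$ $(i<\nu)$ be uniformly bounded, positive, finitely additive measures on $\mathcal P(\nu)$. Then some $S\subseteq\nu$ of size $\nu$ satisfies $m_i(S\setminus\{i\})<\varepsilon$ for all $i\in S$.

(F2) Every infinite dimensional injective space contains $\ell_\infty$ [Ro2]. For infinite $\nu$, the space $\ell_\infty(\nu)$ contains $\ell_1(2^\nu)$, by Hausdorff's theorem on independent families.

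(F3) Weak\* null sequences in $\ell_\infty(\Gamma)^*$ are weakly null [Gr]. For a finite measure $m$, weakly null sequences in $L_1(m)$ are uniformly integrable (Dunford and Pettis).

(F4) Operators into $L_\infty$ of a probability measure extend to superspaces with the same norm (Goodner, Nachbin).

(F5) (Free sets [Haj].) If $|F|\ge\aleph_2$ and $c_\eta\subseteq F$ is countable for each $\eta\in F$, then some $G\subseteq F$ of size $|F|$ satisfies $c_\eta\cap G\subseteq\{\eta\}$ for all $\eta\in G$.

(F6) A Boolean algebra satisfying the $\nu$-c.c. for a singular $\nu$ satisfies the $\kappa$-c.c. for some regular uncountable $\kappa<\nu$ [ET].

## §1 The main theorem and the chain condition

**1.1 Theorem.** *Let $X$ be an infinite dimensional injective Banach space, and let*
$$\chi=\sup\{\gamma:\ell_1(\gamma)\text{ embeds isomorphically in }X\}.$$
*Then $|X|=\operatorname{dens}X=\chi=\chi^{\aleph_0}$.*

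The proof is completed in 3.3. We first record two consequences.

**1.2 Conclusion.**

(1) An infinite cardinal $\alpha$ is the density of an injective Banach space iff $\alpha^{\aleph_0}=\alpha$.

(2) Let $X,Y$ be infinite dimensional and injective. If $\operatorname{dens}Y<\operatorname{dens}X$, or both densities are the same successor cardinal, then $Y$ is isomorphic to a quotient of $X$.

*Proof.* (1) Necessity is in 1.1. Conversely, $L_\infty(\{-1,1\}^\alpha)$ is injective, contains $\ell_1(\alpha)$, and has cardinality $\alpha^{\aleph_0}$.

(2) By 1.1, $X$ contains $\ell_1(\operatorname{dens}Y)$. Map this subspace onto $Y$, and extend the map to $X$ by the injectivity of $Y$. $\square_{1.2}$

**1.3 Context.** Fix $X$ and $\chi$ as in 1.1. Without loss of generality $X\subseteq E=\ell_\infty(\Gamma)$, and $P:E\to X$ is a projection onto $X$. By (F2),
$$2^{\aleph_0}\le\chi\le\operatorname{dens}X\le|X|.$$
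For $V\subseteq\Gamma$, let $E_V$ be the space of functions in $E$ vanishing outside $V$.

**1.4 Definition.**

(1) For $\delta>0$, a *$\delta$-family* is a bounded family $(x_\xi)$ such that $\|\sum t_\xi x_\xi\|\ge\delta\sum|t_\xi|$ for all finitely supported scalars $(t_\xi)$. An *$\ell_1$-family* is a $\delta$-family for some $\delta>0$. Thus $X$ has no $\ell_1$-family of size $\chi^+$.

(2) For infinite $\gamma$, the statement $(*)_\gamma$ says that every subset of $X$ of size $\gamma^+$ contains an $\ell_1$-family of size $\gamma^+$.

(3) For $\gamma=1$ or $\gamma$ infinite, let
$$I_\gamma=\{V\subseteq\Gamma:|P[E_V]|\le\gamma\}.$$
This is an ideal, because $E_{V\cup W}=E_V+E_W$. It is proper when $\gamma<|X|$.

(4) Let $L_\gamma$ be the Stone space of $\mathcal P(\Gamma)/I_\gamma$, that is, the space of ultrafilters on $\Gamma$ disjoint from $I_\gamma$. Define $R_\gamma:X\to C(L_\gamma)$ by $(R_\gamma x)(D)=\lim_D x$.

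The next claim is essentially known. It is due to Argyros and Negrepontis (see [Ne]) and, for Boolean algebras, to Shelah [Sh1]. We include a proof.

**1.5 Claim.** *Assume that $\kappa$ is regular and uncountable, $\gamma=\gamma^{<\kappa}$ is infinite, and $L$ is a compact $\kappa$-c.c. space. If there is an operator $R:X\to C(L)$ with $|\ker R|\le\gamma$, then $(*)_\gamma$ holds.*

*Proof.* A subset of $X$ of size $\gamma^+$ has a bounded subset of that size on which $R$ is one-to-one. Let $F\subseteq C(L)$ be its image. It suffices to find an $\ell_1$-family of size $\gamma^+$ in $F$.

Take an elementary submodel $M$ of a large $H(\Theta)$ such that $|M|=\gamma$, $\gamma+1\subseteq M$, $L,F\in M$, and $M$ is closed under sequences of length $<\kappa$. Fix $f\in F\setminus M$. We claim:

$(\oplus)$ there are rationals $a<b$ and a nonempty open $V\in M$ such that every nonempty open $W\subseteq V$ with $W\in M$ meets both $\{f<a\}$ and $\{f>b\}$.

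[Why? Suppose not. For rationals $a<b$, consider the nonempty open $W\in M$ such that $f\ge a$ on $W$ or $f\le b$ on $W$. Let $\mathcal A_{ab}$ be a maximal disjoint family of such sets, and let $\mathcal A^+_{ab}$ consist of its members on which $f\ge a$. Both families have size $<\kappa$, so they belong to $M$. So does the whole countable sequence of these families.

The union of $\mathcal A_{ab}$ is dense. Otherwise the complement of its closure is a nonempty open set in $M$, and the failure of $(\oplus)$ lets us enlarge $\mathcal A_{ab}$.

Now $f$ is the only continuous function which, for all $a<b$, is $\ge a$ on the members of $\mathcal A^+_{ab}$ and $\le b$ on the other members of $\mathcal A_{ab}$. Indeed, given two distinct continuous functions, there are $a<b$ and a nonempty open set on which one is $<a$ and the other is $>b$. This set meets a member of $\mathcal A_{ab}$, so the two functions cannot both satisfy the requirements. Hence $f\in M$, a contradiction.]

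Choose in $M$ a maximal $J\subseteq F$ such that
$$V\cap\bigcap_{g\in u}\{g<a\}\cap\bigcap_{g\in v}\{g>b\}\ne\emptyset$$
for all disjoint finite $u,v\subseteq J$. If $|J|\le\gamma$, then $J\subseteq M$ and all these open sets are in $M$. By $(\oplus)$ we could then add $f$ to $J$. So $|J|=\gamma^+$.

Given a finite sum $h=\sum t_gg$ over $J$, take a point where $g>b$ whenever $t_g>0$ and $g<a$ whenever $t_g<0$. Take a second point with the opposite pattern. The two values of $h$ differ by at least $(b-a)\sum|t_g|$. So $J$ is a $\frac{b-a}2$-family. $\square_{1.5}$

In the other direction, $(*)_\gamma$ supplies a new operator with a small kernel.

**1.6 Claim.** *$R_1$ is one-to-one. If $\gamma=\gamma^{\aleph_0}$ is infinite and $(*)_\gamma$ holds, then $|\ker R_\gamma|\le\gamma$.*

*Proof.* Let $Y=\bigcup\{P[E_V]:V\in I_\gamma\}$. Suppose $R_\gamma x=0$ and $\varepsilon>0$. Then $V=\{|x|>\varepsilon\}\in I_\gamma$. Since $x=Px$, we have $\|x-P(x1_V)\|\le\varepsilon\|P\|$. So $\ker R_\gamma\subseteq\overline Y$.

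For $\gamma=1$ we have $Y=\{0\}$. In the other case it suffices to prove $|Y|\le\gamma$.

Assume $|Y|>\gamma$. Then there are $V_\xi\in I_\gamma$ and $f_\xi\in E_{V_\xi}$ $(\xi<\gamma^+)$ with $\|f_\xi\|\le1$ and the $Pf_\xi$ distinct. By $(*)_\gamma$ we may assume that $(Pf_\xi)$ is a $\delta$-family.

By induction on $n<\omega$ choose indices $\xi_n,\zeta_n$, all distinct, such that
$$P(f_{\xi_n}1_{W_n})=P(f_{\zeta_n}1_{W_n}),\qquad\text{where } W_n=\bigcup_{k<n}(V_{\xi_k}\cup V_{\zeta_k}).$$
This is possible because $W_n\in I_\gamma$, so $P(f_\xi1_{W_n})$ takes at most $\gamma$ values.

The functions $g_n=(f_{\xi_n}-f_{\zeta_n})1_{\Gamma\setminus W_n}$ have disjoint supports, and $Pg_n=Pf_{\xi_n}-Pf_{\zeta_n}$. Therefore
$$2N\delta\le\Big\|P\sum_{n<N}g_n\Big\|\le2\|P\|$$
for every $N$, a contradiction. $\square_{1.6}$

## §2 One cofinality at a time

**2.1 Definition.** Let $\theta$ be an infinite regular cardinal with $2^\theta\le\chi$. A *$\theta$-witness* is a sequence $\langle\tau_i:i<\theta\rangle$ of regular uncountable cardinals such that, for every $i<\theta$,
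$$\Big|\prod_{j\le i}\tau_j\Big|=\tau_i<\chi<\Big|\prod_{j<\theta}\tau_j\Big|.$$

The proper initial segments of members of the product then form a tree with at most $\chi$ nodes and more than $\chi$ branches of length $\theta$. The following classical arithmetic, going back to Tarski, Bukovský and Hechler, traces a failure of (3) to a single cofinality.

**2.2 Observation.** *Assume that $\kappa$ is regular and uncountable, $\gamma_*\ge2$, and $\gamma_*^{<\kappa}\le\chi<\chi^{<\kappa}$. Let $\rho$ be least with $\rho^{<\kappa}>\chi$, let $\theta=\operatorname{cf}\rho$, and let*
$$C=\{\gamma:\gamma_*\le\gamma=\gamma^{<\kappa}<\rho\}.$$
*Then:*

*(a) $\theta<\kappa<\rho\le\chi$, and $C$ is unbounded in $\rho$;*

*(b) if $\langle\gamma_i:i<\theta\rangle$ is an increasing sequence from $C$ cofinal in $\rho$, then $\langle\gamma_i^+:i<\theta\rangle$ is a $\theta$-witness.*

*Proof.* Clearly $\gamma_*<\rho\le\chi$. For $2\le\gamma<\rho$, the regularity of $\kappa$ gives $(\gamma^{<\kappa})^{<\kappa}=\gamma^{<\kappa}\le\chi$, so $\gamma^{<\kappa}<\rho$. In particular $\kappa\le2^{<\kappa}<\rho$. If $\theta\ge\kappa$, then every sequence in $\rho$ of length $<\kappa$ is bounded, and $\rho^{<\kappa}=\rho\le\chi$. So $\theta<\kappa$, and (a) follows.

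A sequence in $\rho$ of length $<\kappa$ is the union of $\theta$ partial sequences, each with bounded range. There are only $\rho$ such partial sequences. Hence $\chi<\rho^{<\kappa}\le\rho^\theta=|\prod_{i<\theta}\gamma_i^+|$. Finally $(\gamma_i^+)^\theta=\gamma_i^\theta\cdot\gamma_i^+=\gamma_i^+<\rho$, and $2^\theta\le\chi$. $\square_{2.2}$

**2.3 Notation.** For a set $A$, write $L_p[A]$ for $L_p(\{-1,1\}^A)$ with the product probability measure. Let $r_\xi$ $(\xi\in A)$ be the coordinate functions.

We have $\|\sum t_\xi r_\xi\|_\infty=\sum|t_\xi|$. So by (F4), for every $\delta$-family $(x_\xi)_{\xi\in A}$ in $X$ there is an operator $q:X\to L_\infty[A]$ with $qx_\xi=r_\xi$ and $\|q\|\le1/\delta$.

**2.4 Claim.** *Let $\langle\tau_i:i<\theta\rangle$ be a $\theta$-witness, and let $q_i:X\to L_\infty[\tau_i]$ be uniformly bounded operators. Put*
$$\varphi_{i,\xi}(x)=\int(q_ix)\,r_\xi\qquad(\xi<\tau_i).$$
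*Then there is $\eta\in\prod_{i<\theta}\tau_i$ such that $\lim_{i\to\theta}\varphi_{i,\eta(i)}(z)=0$ for every $z\in X$.*

The last step of the proof is the free set argument known from the work on Pełczyński's conjecture; see [Ar2], [ABZ].

*Proof.* Assume not. Fix injections $e_i:\prod_{j\le i}\tau_j\to\tau_i$, and associate with each $s\in\prod_{j<\theta}\tau_j$ the function $i\mapsto e_i(s\restriction(i+1))$. This gives a set $F\subseteq\prod_{i<\theta}\tau_i$ of size $\chi^+$, any two members of which differ at all large enough $i$.

For each $\eta\in F$ there are $z_\eta\in X$ of norm $\le1$, a rational $\delta>0$ and an unbounded $S\subseteq\theta$ such that
$$\varphi_{i,\eta(i)}(z_\eta)\ge\delta\qquad(i\in S).$$
As $2^\theta\le\chi$, we may shrink $F$ so that $\delta$ and $S$ do not depend on $\eta$. Let $D$ be an ultrafilter on $\theta$ containing $S$ and all final segments.

Let $h$ be a function on $\{-1,1\}^F$ depending on finitely many coordinates. Define $h^i$ on $\{-1,1\}^{\tau_i}$ by
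$$h^i(t)=h(\langle t(\eta(i)):\eta\in F\rangle).$$
For large $i$ the finitely many relevant values $\eta(i)$ are distinct, so $\|h^i\|_1=\|h\|_1$. Such functions $h$ are dense in $L_1[F]$. Hence the formula
$$\int(qx)\,h=\lim_{i\to D}\int(q_ix)\,h^i$$
defines an operator $q:X\to L_1[F]^*=L_\infty[F]$. Since $(r_\eta)^i=r_{\eta(i)}$,
$$b_\eta:=\int(qz_\eta)\,r_\eta\ge\delta\qquad(\eta\in F).$$

Each $qz_\eta$ depends on a countable set $c_\eta$ of coordinates. As $\chi^+\ge\aleph_2$, (F5) gives $G\subseteq F$ of size $\chi^+$ with $c_\eta\cap G\subseteq\{\eta\}$ for $\eta\in G$. For such $\eta$, conditional expectation onto the coordinates in $G$ sends $qz_\eta$ to $a_\eta+b_\eta r_\eta$, where $a_\eta$ is a constant. So for finite sums over $G$,
$$\|q\|\,\Big\|\sum t_\eta z_\eta\Big\|\ge\Big\|\sum t_\eta a_\eta+\sum t_\eta b_\eta r_\eta\Big\|_\infty\ge\delta\sum|t_\eta|.$$
Thus $X$ has an $\ell_1$-family of size $\chi^+$, a contradiction. $\square_{2.4}$

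The countable cofinality can now be excluded outright.

**2.5 Claim.** $\chi^{\aleph_0}=\chi$.

*Proof.* Otherwise 2.2, with $\kappa=\aleph_1$ and $\gamma_*=2$, gives an $\aleph_0$-witness $\langle\tau_n:n<\omega\rangle$. We need two preparations.

$(\boxtimes_1)$ Let $\tau<\chi$ be regular and uncountable, let $m\in E^*$ be positive, and let $\varepsilon>0$. Then the unit ball of $X$ contains a $\frac12$-family $(x_\xi)_{\xi<\tau}$ with $m(|x_\xi|)\le\varepsilon$ for all $\xi$.

[Why? Since $\tau<\chi$, there is an $\ell_1$-family $(w_\xi)_{\xi<\tau}$ in $X$. We first apply James's blocking argument. Let $\delta_\beta$ be the infimum of $\|\sum t_\xi w_\xi\|$ over finite sums supported in $[\beta,\tau)$ with $\sum|t_\xi|=1$. This bounded nondecreasing sequence is eventually equal to some $\delta>0$. Beyond that point choose $\tau$ disjointly supported such sums, each of norm $\le2\delta$. Dividing by $2\delta$ gives a $\frac12$-family $(y_\xi)_{\xi<\tau}$ in the unit ball.

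Partition $\tau$ into sets $u$ of a fixed finite size $N$. The average of $m((\sum_{\xi\in u}\pm y_\xi)^2)$ over all choices of signs is at most $N\|m\|$. By Cauchy–Schwarz, for suitable signs the vector $x_u=\frac1N\sum_{\xi\in u}\pm y_\xi$ satisfies $m(|x_u|)\le\|m\|/\sqrt N$. The $x_u$ form a $\frac12$-family in the unit ball. Take $N$ large.]

$(\boxtimes_2)$ For every operator $U:E\to L_\infty[\tau]$ there is a positive $m\in E^*$ with $\|m\|\le\|U\|$ that dominates the modulus of each functional $f\mapsto\int(Uf)\,r_\xi$.

[Why? For clopen $B\subseteq\{-1,1\}^\tau$ put $\psi_B(f)=\int_BUf$. For a finite clopen partition $\pi$ put $m_\pi=\sum_{B\in\pi}|\psi_B|$. Then $\|m_\pi\|\le\|U\|$, and $m_\pi$ increases under refinement. Let $m$ be the pointwise limit. The functional in question is $\psi_B-\psi_{B'}$, where $B=\{r_\xi=1\}$ and $B'$ is its complement.]

By induction on $n$, use $(\boxtimes_1)$, then 2.3, then $(\boxtimes_2)$ for $U=q_nP$, to choose:

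(i) a $\frac12$-family $(x_{n,\xi})_{\xi<\tau_n}$ in the unit ball of $X$ with $m_k(|x_{n,\xi}|)\le2^{-n}$ for all $k<n$ and all $\xi$;

(ii) $q_n:X\to L_\infty[\tau_n]$ with $\|q_n\|\le2$ and $q_nx_{n,\xi}=r_\xi$;

(iii) a positive $m_n\in E^*$ with $\|m_n\|\le2\|P\|$ and $|\varphi_{n,\xi}\circ P|\le m_n$ for all $\xi$, where $\varphi_{n,\xi}$ is as in 2.4.

Let $\eta$ be given by 2.4. Put $x_n=x_{n,\eta(n)}$ and $\psi_n=\varphi_{n,\eta(n)}\circ P$. Then $\psi_n(x_n)=1$, and $(\psi_n)$ is weak\* null in $E^*$.

Identify $E$ with $C(\beta\Gamma)$ and let $m=\sum_k2^{-k}m_k$. By (iii), each $\psi_n$ has a density in $L_1(m)$. By (F3), these densities are weakly null and hence uniformly integrable. By (i), the uniformly bounded sequence $(x_n)$ tends to $0$ in $L_1(m)$. It follows that $\psi_n(x_n)\to0$, a contradiction. $\square_{2.5}$

For uncountable cofinalities we glue by injectivity, as in [Ro2]. The supports need not be disjoint, provided that $P$ annihilates the overlaps.

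**2.6 Claim.** *Let $\nu$ be an infinite cardinal and $\delta>0$. Assume that for $i<\nu$:*

*(a) $V_i\subseteq\Gamma$, $f_i\in E_{V_i}$ and $\|f_i\|\le1$;*

*(b) $P(f_i1_W)=0$ whenever $W$ is a finite union of sets $V_j$ with $j<i$;*

*(c) the functionals $\varphi_i\in X^*$ are uniformly bounded, and $\varphi_i(Pf_i)\ge\delta$.*

*Then $\ell_\infty(\nu)$ embeds in $X$, and some $z\in X$ satisfies $\varphi_i(z)\ge\delta/2$ for $\nu$ many $i$.*

*Proof.* Let $u\subseteq\nu$ be finite, and for $i\in u$ let $W_i=\bigcup\{V_j:j\in u,\ j<i\}$. The functions $f_i1_{\Gamma\setminus W_i}$ have disjoint supports, and by (b) their images under $P$ are the $Pf_i$. So
$$\Big\|\sum_{i\in u}a_iPf_i\Big\|\le\|P\|\max_{i\in u}|a_i|.$$
Thus there is an operator $c_0(\nu)\to X$ sending the $i$-th unit vector to $Pf_i$. Extend it to $T:\ell_\infty(\nu)\to X$.

Apply (F1) to the measures $|\varphi_i\circ T|$. We get $S\subseteq\nu$ of size $\nu$ such that, for $a$ supported in $S$ and $i\in S$,
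$$|\varphi_i(Ta)-a_i\varphi_i(Pf_i)|\le\tfrac\delta2\|a\|.$$
Hence $\sup_i|\varphi_i(Ta)|\ge\frac\delta2\|a\|$, so $T$ is an embedding on $\ell_\infty(S)$. The vector $z=T1_S$ is as required. $\square_{2.6}$

## §3 The descent

**3.1 Definition.** A regular uncountable $\kappa$ is *admissible* if there are a compact $\kappa$-c.c. space $L$, an operator $R:X\to C(L)$ and a cardinal $\gamma_*\ge2$ such that
$$|\ker R|\le\gamma_*\qquad\text{and}\qquad\gamma_*^{<\kappa}\le\chi.$$

**3.2 Claim.** *There is an admissible cardinal.*

*Proof.* Let $\nu$ be least with $2^\nu>\chi$. Then $2^{<\nu}\le\chi$. Since $2^\nu=(2^{<\nu})^{\operatorname{cf}\nu}$, Claim 2.5 gives $\operatorname{cf}\nu>\aleph_0$.

Suppose that $V_i\notin I_1$ $(i<\nu)$ have pairwise intersections in $I_1$. Choose $f_i$ in the unit ball of $E_{V_i}$ with $Pf_i\ne0$. As $\operatorname{cf}\nu>\aleph_0$, we may assume that $\|Pf_i\|\ge\delta$ for a fixed $\delta>0$. Claim 2.6 applies, with $\varphi_i$ a norming functional for $Pf_i$. So $X$ contains $\ell_\infty(\nu)$, hence $\ell_1(2^\nu)$, which is impossible.

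Thus $\mathcal P(\Gamma)/I_1$ satisfies the $\nu$-c.c. Using (F6) if $\nu$ is singular, it satisfies the $\kappa$-c.c. for some regular uncountable $\kappa\le\nu$. By 1.6, the operator $R_1$ and $\gamma_*=2$ show that $\kappa$ is admissible. $\square_{3.2}$

**3.3 Proof of 1.1.** By 1.3 and 2.5 it remains to show that $|X|\le\chi$. Assume $|X|>\chi$. Let $\kappa$ be the least admissible cardinal, with $L,R,\gamma_*$ as in 3.1.

If $\chi^{<\kappa}=\chi$, then $(*)_\chi$ holds by 1.5, so $X$ has an $\ell_1$-family of size $\chi^+$. Hence $\chi^{<\kappa}>\chi$.

Let $\rho,\theta,C$ be as in 2.2. A $\theta$-witness exists, so $\chi^\theta>\chi$. By 2.5 we therefore have $\aleph_0<\theta<\kappa$. Moreover:

$(\otimes_1)$ for every $\gamma\in C$, the statement $(*)_\gamma$ holds, and $\mathcal P(\Gamma)/I_\gamma$ has an antichain of size $\theta$.

[Why? The first assertion is 1.5. By 1.6 it follows that $|\ker R_\gamma|\le\gamma$. Also $\gamma^{<\theta}=\gamma\le\chi$. If $L_\gamma$ satisfied the $\theta$-c.c., then $\theta$ would be admissible, against the minimality of $\kappa$.]

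$(\otimes_2)$ There are an increasing sequence $\langle\gamma_i:i<\theta\rangle$ from $C$, cofinal in $\rho$, and sets $V_i\subseteq\Gamma$ such that
$$V_i\notin I_{\gamma_i}\qquad\text{and}\qquad V_i\cap V_j\in I_{\gamma_i}\ \text{ for } j<i.$$

[Why? The ideals $I_\gamma$ increase with $\gamma$. Let $I=\bigcup_{\gamma\in C}I_\gamma$.

If $I=I_\gamma$ for some $\gamma\in C$, let the $V_i$ represent an antichain given by $(\otimes_1)$, and take all $\gamma_i\ge\gamma$.

Otherwise choose $\gamma_i\in C$ and $V_i\in I\setminus I_{\gamma_i}$ by induction on $i$. Since $i<\operatorname{cf}\rho$, we can take $\gamma_i$ so large that $V_j\in I_{\gamma_i}$ for all $j<i$. We also take it above the earlier $\gamma_j$ and above the $i$-th term of a fixed sequence cofinal in $\rho$.]

Let $\mathcal W_i$ be the set of finite unions of sets $V_j$ with $j<i$. Let $N_i$ be the kernel of the linear map
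$$E_{V_i}\longrightarrow\prod_{W\in\mathcal W_i}P[E_{V_i\cap W}],\qquad f\longmapsto\langle P(f1_W):W\in\mathcal W_i\rangle.$$
By $(\otimes_2)$ the target has size at most $\gamma_i^\theta=\gamma_i$, so $N_i$ has at most $\gamma_i$ cosets in $E_{V_i}$. As $|P[E_{V_i}]|>\gamma_i$, we get $|P[N_i]|>\gamma_i$. By scaling, the image under $P$ of the unit ball of $N_i$ also has size $>\gamma_i$.

By $(*)_{\gamma_i}$ there are $\delta_i>0$ and vectors $f_{i,\xi}$ $(\xi<\gamma_i^+)$ in the unit ball of $N_i$ such that $(Pf_{i,\xi})_{\xi<\gamma_i^+}$ is a $\delta_i$-family. Since $\theta$ is regular and uncountable, we may pass to a cofinal set of indices $i$ and assume that $\inf_i\delta_i>0$. This preserves $(\otimes_2)$ and the equations $P(f_{i,\xi}1_W)=0$.

Put $\tau_i=\gamma_i^+$. By 2.2(b), $\langle\tau_i:i<\theta\rangle$ is a $\theta$-witness. By 2.3 there are uniformly bounded operators $q_i:X\to L_\infty[\tau_i]$ with $q_iPf_{i,\xi}=r_\xi$. Let $\varphi_{i,\xi}$ and $\eta$ be as in 2.4.

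The sets $V_i$, the functions $f_{i,\eta(i)}$ and the functionals $\varphi_{i,\eta(i)}$ satisfy the assumptions of 2.6 with $\nu=\theta$ and $\delta=1$. So some $z\in X$ has $\varphi_{i,\eta(i)}(z)\ge\frac12$ for unboundedly many $i<\theta$. This contradicts the choice of $\eta$. $\square_{1.1}$

**3.4 Remark.** Clause 0.1(a) also holds for complex scalars. A complex injective space is complemented in a complex $\ell_\infty(\Gamma)$, so it is injective as a real space.

**3.5 Discussion.** Question (1) of §0 is now settled in ZFC. Question (2) is settled only when $\alpha$ is a successor. For limit $\alpha$ we obtain $\ell_1(\gamma)$ for all $\gamma<\alpha$, but we have not proved that the supremum in 1.1 is attained.
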